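\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\dfemph}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Kirk}{Kirk}

\title{Markov Traces and Deodhar Cells Beyond Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

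\begin{document}

\begin{abstract}
Trinh and Williams expressed each $a$-degree of the HOMFLYPT invariant of a positive braid, and each rational Kirkman polynomial of type $A$, as a sum over Deodhar cells.
They asked for analogues in other Coxeter types.
We show that each of their two formulas has an analogue if and only if the reflection arrangement is supersolvable: that is, in types $A$, $B$, and $I_2(m)$.
In every other irreducible type, some $a$-degree of Gomi's Markov trace is negative on a positive braid, so it is not a point count of any kind.
The obstruction for Kirkman polynomials is separate, and comes mainly from noncrossing partitions of rank two.
We also find the Weyl groups for which positivity holds in every isotypic component of Trinh's refinement of the Markov trace.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $(W,S)$ be a finite Coxeter system of rank $r$, with reflection representation $\V$, identity $e$, and longest element $w_\circ$.
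Let $H_W$ be its Hecke algebra over $\Z[q^{\pm 1/2}]$, normalized by $(T_s-q)(T_s+1)=0$.
A word $\vec{s}=(s^{(1)},\ldots,s^{(\ell)})$ in $S$ represents a positive braid, whose image in $H_W$ is $T_{\vec{s}}=T_{s^{(1)}}\cdots T_{s^{(\ell)}}$.

When $W$ is a symmetric group, the HOMFLYPT polynomial of a braid closure is computed by Ocneanu's Markov trace on $H_W$.
Gomi extended this trace uniformly to all $W$ \cite{gomi}.
Separating the powers of the variable $a$ splits it into $r+1$ traces $\mu^{(0)},\ldots,\mu^{(r)}$.
For symmetric groups, Trinh--Williams \cite{tw} proved two formulas about them:
\begin{enumerate}
\item 	For any word $\vec{s}$, the value $(q-1)^r\mu^{(k)}(T_{\vec{s}})$ counts the points of an explicit union of Deodhar cells.
\item 	When $\vec{s}$ is a coprime power of a Coxeter word, the same cells give the $k$th rational Kirkman polynomial.
The smallest cells then form a noncrossing model for the rational Kirkman number.
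\end{enumerate}
In \cite[\S{7.6}]{tw}, they pose the problem of extending both formulas to other $W$, and point to the coincidental types as possibly special.

We solve this problem for all $W$.
The dividing line turns out to be supersolvability.
In particular, both formulas fail for the coincidental group $H_3$.

\subsection{The Classification}\label{subsec:classification}

For $\chi\in\Irr(W)$, let $\chi_q$ be the corresponding character of $H_W$.
The trivial character corresponds to $T_s\mapsto q$.
Let $\{-,-\}$ be Lusztig's exotic Fourier transform, restricted to $\Irr(W)$.
Following Trinh \cite{trinh}, we attach to any $\beta\in H_W$ the class function
\begin{align}\label{eq:tr}
\Tr_W(\beta)\colon\quad w\longmapsto\frac{1}{\det(q-w\mid\V)}\sum_{\chi,\psi\in\Irr(W)}\{\chi,\psi\}\,\chi_q(\beta)\,\psi(w).
\end{align}
For Weyl groups, this is the bitrace of \cite[\S{4.6}]{tw}.
We identify representations with their characters, and write $\Lambda^k$, \emph{resp.}\ $\Sy^k$, for the $k$th exterior, \emph{resp.}\ symmetric, power of $\V$.
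The \dfemph{$a$-degrees} of Gomi's trace are
\[
\mu^{(k)}(\beta)=\langle\Tr_W(\beta),\Lambda^k\rangle\quad\text{for $0\leq k\leq r$}.
\]

For $u\in W$, a \dfemph{$u$-distinguished walk} along $\vec{s}$ is a sequence $u=u_0,u_1,\ldots,u_\ell=u$ in $W$ such that for each $i$, either $u_i=u_{i-1}s^{(i)}$, or else $u_i=u_{i-1}<u_{i-1}s^{(i)}$.
We call steps of the second kind \dfemph{pauses}.
These walks encode the $u$-distinguished subwords of \cite{gltw,tw} with product $e$.
Let
\[
R^{(u)}(\vec{s})=\sum_{\text{walks}}q^{(\ell-j)/2}(q-1)^j,\quad\text{where $j$ is the number of pauses}.
\]
For Weyl groups, each summand is the point count of a Deodhar cell \cite{deodhar}.

\emph{For the remainder of the introduction, $W$ is irreducible.}
Let $h$ be its Coxeter number, and let $\zeta=\exp(2\pi i/h)$.
A \dfemph{Coxeter word} $\vec{c}$ is an ordering of $S$, and $\vec{c}^{\,p}$ is its $p$-fold repetition.
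For $p>0$ coprime to $h$, let $\V_p$ be the twist of $\V$ by the Galois automorphism $\zeta\mapsto\zeta^p$.
The \dfemph{rational Kirkman polynomials} of \cite[\S{7.5}]{tw} are
\[
\Kirk_{W,p}^{(k)}(q)=\langle\mathsf{L}_p,\Lambda^k\rangle,
\quad\text{where}\quad
\mathsf{L}_p(w)=\frac{\det(1-q^pw\mid\V_p)}{\det(1-qw\mid\V)}.
\]
Our main result is:

\begin{thm}\label{thm:main}
For an irreducible finite Coxeter group $W$, the following are equivalent:
\begin{enumerate}
\item 	$W$ has type $A_n$, $B_n$, or $I_2(m)$.
\item 	There are subsets $\A_0,\ldots,\A_r\subseteq W$ such that for all $k$ and all words $\vec{s}$,
\begin{align}\label{eq:markov}
(q-1)^r\mu^{(k)}(T_{\vec{s}})=\sum_{u\in\A_k}R^{(u)}(\vec{s}).
\end{align}
\item 	There are subsets $\A_0,\ldots,\A_r\subseteq W$ such that for all $k$, all Coxeter words $\vec{c}$, and all $p>0$ coprime to $h$,
\begin{align}\label{eq:kirkman}
(q-1)^r\Kirk_{W,p}^{(k)}(q)=\sum_{u\in\A_k}R^{(u)}(\vec{c}^{\,p}).
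\end{align}
\item 	For each $k$ and each word $\vec{s}$, we have $\mu^{(k)}(T_{\vec{s}})\geq 0$ for all large real $q$.
\end{enumerate}
\end{thm}

The groups in (1) are exactly those whose reflection arrangements are supersolvable \cite{bi}.
In type $A$, statements (2) and (3) are the theorems of Trinh--Williams.
Clearly (2) implies (4).
So Theorem \ref{thm:main} follows from Theorems \ref{thm:positive}, \ref{thm:negative}, and \ref{thm:obstruction} below.

\subsection{The Supersolvable Types}

We realize the group of type $B_n$ by signed permutation matrices.

\begin{thm}\label{thm:positive}
The identities \eqref{eq:markov} and \eqref{eq:kirkman} hold:
\begin{enumerate}
\item 	In type $B_n$, with $\A_k$ the set of diagonal matrices having exactly $k$ entries $-1$.
\item 	In type $I_2(m)$, with $\A_0=\{e\}$ and $\A_1=\{s,w_\circ s\}$ and $\A_2=\{w_\circ\}$, for either $s\in S$.
\end{enumerate}
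\end{thm}

The limit $q\to 1$ gives a noncrossing model for the rational Kirkman numbers of type $B$.

\begin{cor}\label{cor:type-b}
In type $B_n$, let $p=2m+1$ be positive and coprime to $n$.
As $u$ runs over the diagonal matrices with exactly $k$ entries $-1$, the total number of $u$-distinguished walks along $\vec{c}^{\,p}$ with exactly $n$ pauses is $\binom{m}{k}\binom{m+n-k}{m}$.
\end{cor}

\subsection{Negative Values}

In the remaining types, positivity fails outright.
The basic counterexamples are powers of a Coxeter word whose exponent divides $h$.

\begin{thm}\label{thm:negative}
As $q\to\infty$:
\begin{enumerate}
\item 	If $(W,p)$ is $(D_4,3)$, $(F_4,4)$, $(H_3,5)$, or $(H_4,10)$, then
\[
\mu^{(2)}(T_{\vec{c}}^p)\sim-2q^{\,r(p-1)-p-1}.
\]
\item 	If $W$ has type $D_r$ or $E_r$, and $2\leq k\leq r-2$, then there is a word $\vec{s}$ for which $\mu^{(k)}(T_{\vec{s}})$ is eventually negative.
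\end{enumerate}
\end{thm}

Thus no variety or stack can take the place of the Deodhar cells in these types.
In types $D_4$ and $H_3$, the braid in (1) is the half twist.

\subsection{Kirkman Polynomials}

Theorem \ref{thm:negative} says nothing about exponents coprime to $h$.
Excluding \eqref{eq:kirkman} takes a different argument, which only uses the degree $k=r-1$.

\begin{thm}\label{thm:obstruction}
If $W$ has type $D_r$ with $r\geq 4$, or type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, or $H_4$, then no multiset $\A_{r-1}$ of elements of $W$ satisfies \eqref{eq:kirkman} for all $\vec{c}$ and $p$.
\end{thm}

The idea is that large $p$ forces $w_\circ\A_{r-1}$ to contain an element of length $h-1$, while $p=h+1$ forbids its inversion set from containing any noncrossing parabolic root system of rank two.
In type $H_4$, we replace the second step with an average over Galois twists.

\subsection{Other Isotypic Components}

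Let $z=q^{1/2}-q^{-1/2}$.
Then \eqref{eq:markov} implies the case $\psi=\Lambda^k$ of the condition
\begin{align}\label{eq:z-positive}
q^{-\ell/2}(q-1)^r\langle\Tr_W(T_{\vec{s}}),\psi\rangle\in\Z_{\geq 0}[z].
\end{align}
Suppose that $W$ is a Weyl group and \eqref{eq:z-positive} holds for all $\psi\in\Irr(W)$.
Then the coefficients of $z^j$ define a representation of $W$.
By \cite[\S\S{1.4--1.5}]{tw}, its dimension is the number of distinguished walks along $\vec{s}$ with $j$ pauses, over all starting points.
This stronger property is rarer still.

\begin{thm}\label{thm:isotypic}
An irreducible Weyl group satisfies \eqref{eq:z-positive} for all $\vec{s}$ and all $\psi\in\Irr(W)$ if and only if it has type $A_n$, $B_2$, or $G_2$.
\end{thm}

\begin{rem}
In type $A$, the positivity of the normalized HOMFLYPT polynomial on positive braids appears in work of Ito \cite{ito}.
The proof of \eqref{eq:markov} in \cite{tw} starts from a Jucys--Murphy formula of Bezrukavnikov--Tolmachov \cite{bt}, which Tolmachov--Zhylinskyi extended to types $B$ and $D$ \cite{tz}.
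Part (1) of Theorem \ref{thm:positive} comes from applying the method of \cite{tw} to their type-$B$ formula.
Theorem \ref{thm:negative} shows that Gomi's trace has no subtraction-free formula of this kind in type $D$.

The formula for $\Tr_W(T_{\vec{c}}^p)$ behind Theorem \ref{thm:negative} is due to Trinh \cite{trinh}, who relates it conjecturally to homogeneous affine Springer fibers.
Such fibers can have odd cohomology, as in the example of Bernstein--Kazhdan for $\mathrm{Sp}_6$ \cite[Appendix]{kl}.
So signs in some isotypic components are not surprising.
To our knowledge, it is new that they reach the exterior powers, as are Theorems \ref{thm:main} and \ref{thm:obstruction}.
\end{rem}

\begin{rem}
Our proofs use the classification of finite Coxeter groups, but no computer calculations beyond published tables.
Theorem \ref{thm:obstruction} concerns the polynomial identity with sets independent of $\vec{c}$ and $p$, which is the form proved in \cite{tw}.
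We do not construct or rule out weaker models for the Kirkman numbers in the remaining types.
\end{rem}

\section{Traces on the Hecke Algebra}\label{sec:trace}

\subsection{}

This section collects the known facts that we need.
Let $N$ be the number of reflections in $W$, and let $\varepsilon$ be the sign character.
Let $e_1\leq\cdots\leq e_r$ be the exponents, and set $d_i=e_i+1$.
If $W$ is irreducible, then $e_1=1$ and $e_r=h-1$ and $2N=rh$.

We set $\sigma_w=q^{-\ell(w)/2}T_w$, so that $\sigma_s-\sigma_s^{-1}=z$.
We also set
\[
\gamma_v=\sigma_{v^{-1}}\sigma_v.
\]
Let $\tau$ be the standard trace on $H_W$: that is, the coefficient of $T_e$.
It satisfies $\tau(\sigma_{x^{-1}}\sigma_y)=\delta_{x,y}$.
The next lemma is a form of an identity in \cite{gltw} and \cite[\S{5.5}]{tw}.

\begin{lem}\label{lem:walk}
For all $v\in W$ and all words $\vec{s}$, we have $\tau(T_{\vec{s}}\,\gamma_v)=R^{(w_\circ v)}(\vec{s})$.
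\end{lem}

\begin{proof}
The left-hand side is the coefficient of $T_v$ in $T_vT_{\vec{s}}$.
Expand this product one letter at a time.
We get a sum over walks from $v$ to $v$, in which an ascent must be taken, with weight $1$, while a descent is either taken, with weight $q$, or skipped, with weight $q-1$.
Left multiplication by $w_\circ$ turns these into the $w_\circ v$-distinguished walks.
In a closed walk, exactly half of the steps other than pauses are descents.
\end{proof}

\subsection{The Fourier Transform}

The \dfemph{fake degree} of a character $\psi$ is
\[
\Feg_\psi(q)=\prod_j(1-q^{d_j})\cdot\sum_iq^i\langle\Sy^i,\psi\rangle.
\]
By Solomon's theorem \cite{solomon}, $\Feg_{\Lambda^k}$ is the $k$th elementary symmetric polynomial in $q^{e_1},\ldots,q^{e_r}$.
The \dfemph{generic degrees} $\Deg_\chi(q)$ are defined by
\begin{align}\label{eq:tau}
\tau=\frac{(1-q)^r}{\prod_j(1-q^{d_j})}\sum_{\chi\in\Irr(W)}\Deg_\chi(q)\,\chi_q.
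\end{align}
They satisfy $\Deg_\chi(1)=\chi(e)$.
For $\chi\in\Irr(W)$, let
\[
n_\chi=N-\sum_{\text{reflections $t$}}\frac{\chi(t)}{\chi(e)}.
\]
This number is the sum of the valuation and the degree of $\Deg_\chi$ \cite{bm}, so it is constant on Lusztig's families.
It vanishes only for $\chi=1$.
If $W$ is irreducible, then $\Lambda^k$ is irreducible, and $n_{\Lambda^k}=kh$.

The pairing $\{-,-\}$ is constructed in \cite{lusztig_84} for Weyl groups and in \cite{lusztig_94} for the other groups.
It has the following properties:
\begin{enumerate}
\item[(F1)] 	It is symmetric, and $\{\chi,\psi\}=0$ unless $n_\chi=n_\psi$.
\item[(F2)] 	$\Deg_\chi=\sum_\psi\{\chi,\psi\}\Feg_\psi$.
\end{enumerate}
In particular, $\{\chi,1\}=\delta_{\chi,1}$ and $\{\chi,\varepsilon\}=\delta_{\chi,\varepsilon}$.

\subsection{Gomi's Trace}

Up to normalization, Gomi's trace is
\begin{align}\label{eq:p}
P=(q-1)^r\sum_ka^{r-k}\mu^{(k)}=(q-1)^r\sum_{\chi,\psi}\{\chi,\psi\}\,\langle\psi,f_a\rangle\,\chi_q,
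\end{align}
where $f_a(w)=\det(a+w\mid\V)/{\det(q-w\mid\V)}$.

\begin{lem}\label{lem:special}
At $a=0$, \emph{resp.}\ $a=-q$, \emph{resp.}\ $a=-q^{-1}$, the trace $P$ equals $\tau$, \emph{resp.}\ $(1-q)^r\,1_q$, \emph{resp.}\ $(1-q^{-1})^r\varepsilon_q$.
\end{lem}

\begin{proof}
We have $f_0=(-1)^r\sum_iq^i\Sy^i$ and $f_{-q}=(-1)^r$ and $f_{-1/q}=q^{-r}\varepsilon$.
Now use (F1), (F2), and \eqref{eq:tau}.
\end{proof}

Suppose that $W$ is a Weyl group, $J\subseteq S$, and $\beta\in H_{W_J}$.
Then we have the induction formula of \cite{trinh}:
\begin{align}\label{eq:induction}
\Tr_W(\beta)=(q-1)^{|J|-r}\Ind_{W_J}^W\Tr_{W_J}(\beta).
\end{align}
For $J=S\setminus\{s\}$, it gives the first identity below.
The second is then Gomi's Markov property \cite{gomi,ww}:
\begin{align}\label{eq:moves}
P_W(\beta)=(1+a)P_{W_J}(\beta)
\quad\text{and}\quad
P_W(\beta\sigma_s)=azP_{W_J}(\beta).
\end{align}
In terms of $a$-degrees, these say that
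\begin{align}\label{eq:moves-k}
(q-1)\mu_W^{(k)}(\beta)=\mu_{W_J}^{(k)}(\beta)+\mu_{W_J}^{(k-1)}(\beta)
\quad\text{and}\quad
\mu_W^{(k)}(\beta T_s)=\mu_{W_J}^{(k)}(\beta).
\end{align}

\subsection{Powers of Coxeter Words}\label{subsec:powers}

Now let $W$ be irreducible, and let $c\in W$ be the product of a Coxeter word $\vec{c}$.
Then $T_{\vec{c}}^h=T_{w_\circ}^2$, and this central element acts in the module for $\chi_q$ by the scalar $q^{2N-n_\chi}$ \cite[\S{9.2}]{gp}.
So after adjoining roots of $q$, we can write the action of $T_{\vec{c}}$ in this module as
\begin{align}\label{eq:c}
q^{r-n_\chi/h}\,C_\chi,\quad\text{where $C_\chi^h=1$}.
\end{align}
The traces of the powers of $C_\chi$ do not depend on $q$.
Setting $q=1$ shows that $C_\chi$ has the same eigenvalues as $c$ has in $\chi$.

\begin{prop}[Trinh]\label{prop:periodic}
For any integer $p>0$, not necessarily coprime to $h$, and any real $q>1$, we have
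\[
\Tr_W(T_{\vec{c}}^p)=q^{r(p-1)}\sum_{\psi\in\Irr(W)}\sum_{i\geq 0}\Deg_\psi(\zeta^p)\,q^{-pn_\psi/h-i}\,\psi\otimes\Sy^i.
\]
\end{prop}

\begin{proof}
By \eqref{eq:c} and Springer's theory of regular elements \cite{springer},
\[
\chi_q(T_{\vec{c}}^p)=q^{rp-pn_\chi/h}\chi(c^p)=q^{rp-pn_\chi/h}\Feg_\chi(\zeta^p).
\]
Substitute this into \eqref{eq:tr}.
Use (F1) to replace $n_\chi$ with $n_\psi$, and (F2) to evaluate the sum over $\chi$.
Finally, expand $\det(q-w\mid\V)^{-1}=q^{-r}\sum_iq^{-i}\Sy^i(w)$.
\end{proof}

We call $pn_\psi/h+i$ the \dfemph{depth} of the term indexed by $(\psi,i)$.
The terms of least depth control the behavior as $q\to\infty$.

When $W$ is a Weyl group and $p$ is coprime to $h$, the sum collapses to
\begin{align}\label{eq:parking}
\Tr_W(T_{\vec{c}}^p)=\mathsf{L}_p.
\end{align}
See \cite{trinh} or \cite[\S{6.3}]{tw}.
For dihedral groups, we need slightly more.
Choose coordinates $x,y$ on $\C\otimes\V$ that diagonalize the rotations.

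\begin{lem}\label{lem:dihedral}
In type $I_2(m)$, if $m$ does not divide $p$, then $\Tr_W(T_{\vec{c}}^p)$ is the graded character of $\C[x,y]/(x^p,y^p)$.
It is palindromic of degree $2(p-1)$.
In particular, \eqref{eq:parking} holds for $p$ coprime to $m$.
\end{lem}

\begin{proof}
By \cite[\S{8.3}]{gp}, the irreducible character of degree two in which $c$ has eigenvalues $\zeta^{\pm j}$ has generic degree
\[
\frac{2-\zeta^j-\zeta^{-j}}{m}\cdot\frac{q(q+1)(q^m-1)}{(q-1)(q-\zeta^j)(q-\zeta^{-j})}.
\]
For even $m$, the two linear characters other than $1,\varepsilon$ have generic degree $\frac{2q(q^m-1)}{m(q^2-1)}$.
All of these characters have $n_\psi=m$.
At $q=\zeta^p$, their generic degrees equal $-1$ for the constituents of $\mathsf{U}=\langle x^p,y^p\rangle$, and vanish otherwise.
Moreover, $\Deg_\varepsilon(\zeta^p)=1$ and $\det\mathsf{U}=\varepsilon$.
So by Proposition \ref{prop:periodic}, the value of $\Tr_W(T_{\vec{c}}^p)$ at $w$ is
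\[
q^{2(p-1)}\,\frac{\det(1-q^{-p}w\mid\mathsf{U})}{\det(1-q^{-1}w\mid\V)}=\frac{\det(1-q^pw\mid\mathsf{U})}{\det(1-qw\mid\V)}.
\]
The Koszul resolution of $\C[x,y]/(x^p,y^p)$ finishes the proof.
\end{proof}

\section{The Supersolvable Types}\label{sec:positive}

\subsection{}

Here we prove Theorem \ref{thm:positive} and Corollary \ref{cor:type-b}.
By \eqref{eq:parking} and Lemma \ref{lem:dihedral}, the identity \eqref{eq:kirkman} is a special case of \eqref{eq:markov}.
By \eqref{eq:p} and Lemma \ref{lem:walk}, the latter follows once we show that
\begin{align}\label{eq:central}
P(\beta)=\tau(\beta Z)\quad\text{for all $\beta$},
\quad\text{where}\quad
Z=\sum_ka^{r-k}\sum_{u\in\A_k}\gamma_{w_\circ u}.
\end{align}

\subsection{Type $B$}

Let $W_n$ be the group of type $B_n$, and $\mathcal{H}_n$ its Hecke algebra.
Let $s_1$ negate the first coordinate, and for $i\geq 2$, let $s_i$ swap coordinates $i-1$ and $i$.
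Write $\sigma_i=\sigma_{s_i}$.
The reflection that negates coordinate $i$ is $t_i=s_i\cdots s_2s_1s_2\cdots s_i$, of length $2i-1$.

The $\sigma_{t_i}$ are the Jucys--Murphy elements of $\mathcal{H}_n$.
They commute, and symmetric polynomials in them are central.
For any $I\subseteq\{1,\ldots,n\}$, the involution $t_I=\prod_{i\in I}t_i$ has length $\sum_{i\in I}(2i-1)$.
Hence $\gamma_{t_I}=\prod_{i\in I}\sigma_{t_i}^2$.
Since $w_\circ=-1$, the element $Z$ in \eqref{eq:central} is the central element
\[
Z_n=\prod_{i=1}^n(1+a\sigma_{t_i}^2).
\]
Thus \eqref{eq:central} amounts to the type-$B$ formula of \cite{tz}.
We verify it in our normalization.

Let $\theta_n=\sigma_n\cdots\sigma_2\sigma_1\sigma_2^{-1}\cdots\sigma_n^{-1}$.
Gomi \cite{gomi} identifies his trace $P_n$ on $\mathcal{H}_n$ with the Geck--Lambropoulou trace \cite{gl} in which $\theta_n$ and $\sigma_n$ have the same parameter.
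That is, for all $\beta\in\mathcal{H}_{n-1}$,
\begin{align}\label{eq:gl}
P_n(\beta)=(1+a)P_{n-1}(\beta)
\quad\text{and}\quad
P_n(\beta\sigma_n)=P_n(\beta\theta_n)=azP_{n-1}(\beta).
\end{align}
These rules determine the trace $P_n$ from $P_{n-1}$, because
\[
\mathcal{H}_n=\mathcal{H}_{n-1}+\mathcal{H}_{n-1}\sigma_n\mathcal{H}_{n-1}+\mathcal{H}_{n-1}\theta_n.
\]
Let $E:\mathcal{H}_n\to\mathcal{H}_{n-1}$ be the projection that kills $T_w$ for $w\notin W_{n-1}$.
It is a map of $\mathcal{H}_{n-1}$-bimodules, and $\tau\circ E=\tau$.
So the traces $\beta\mapsto\tau(\beta Z_n)$ also satisfy \eqref{eq:gl}, by:

\begin{lem}
We have $E(\sigma_{t_n}^2)=1$.
For $\xi\in\{\sigma_n,\theta_n\}$, we have $E(\xi)=0$ and $E(\xi\sigma_{t_n}^2)=z$.
\end{lem}

\begin{proof}
Let $y$ have minimal length in $yW_{n-1}$.
For $u\in W_{n-1}$, we have $\tau(\sigma_w\sigma_y\sigma_u)=\delta_{w^{-1},yu}$.
Hence $E(\sigma_{y^{-1}}\sigma_y)=1$, while $E(\sigma_w\sigma_y)=0$ whenever $\ell(w)<\ell(y)$.
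Symmetrically, $E(\sigma_{y^{-1}}\sigma_w)=0$ whenever $\ell(w)<\ell(y)$.

Taking $y=t_n$ gives the first claim.
Taking $y=s_1\cdots s_n$ gives $E(\theta_n)=0$, and $E(\sigma_n)=0$ is clear.
Next, $\xi^{-1}\sigma_{t_n}$ is a product of $2n-2$ generators $\sigma_i$: for instance, $\theta_n^{-1}\sigma_{t_n}=\sigma_n\cdots\sigma_2\sigma_2\cdots\sigma_n$.
Therefore $E(\xi^{-1}\sigma_{t_n}^2)=0$.
Since $\xi=\xi^{-1}+z$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:type-b}]
A closed walk along $\vec{c}^{\,p}$ with $j$ pauses expresses $c^p$ as a product of $j$ reflections.
As $c^p$ fixes no nonzero vector, $j\geq n$.
So by \eqref{eq:kirkman}, the number of walks in question is $\Kirk_{W,p}^{(k)}(1)$.

This is the multiplicity of $\Lambda^k$ in $\C[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$.
Now, $\Lambda^k$ is induced from the character $\varepsilon\boxtimes 1$ of $W_k\times W_{n-k}$.
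So we are counting choices of $k$ distinct odd exponents below $p$, together with a multiset of $n-k$ even exponents below $p$.
There are $m$ odd exponents and $m+1$ even ones.
\end{proof}

\subsection{Dihedral Types}

We have $\sigma_{w_\circ}=\sigma_s\sigma_{sw_\circ}=\sigma_{w_\circ s}\sigma_s$.
Since $\gamma_{w_\circ}$ is central, it follows that $\gamma_{w_\circ s}=\gamma_{w_\circ}\sigma_s^{-2}$, and hence that
\[
Z=(1+a\sigma_s^2)(1+a\gamma_{w_\circ}\sigma_s^{-2}).
\]
The element $\gamma_{w_\circ}$ acts by $q^m$ in $1_q$, by $q^{-m}$ in $\varepsilon_q$, and trivially in the other simple modules.
Also, $\sigma_s^2+\sigma_s^{-2}=q+q^{-1}$.
So in these three cases, $Z$ acts by the respective scalars
\[
(1+aq)(1+aq^{m-1}),\qquad(1+aq^{-1})(1+aq^{1-m}),\qquad(1+aq)(1+aq^{-1}).
\]
We now use \eqref{eq:tau}, with $\Deg_1=1$ and $\Deg_\varepsilon=q^m$.
At $a=0$, $-q$, $-q^{-1}$, the trace $\beta\mapsto\tau(\beta Z)$ equals $\tau$, $(1-q)^2\,1_q$, $(1-q^{-1})^2\varepsilon_q$, respectively.
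By Lemma \ref{lem:special}, so does $P$.
Both are quadratic in $a$, so they agree.
This proves \eqref{eq:central}, and completes the proof of Theorem \ref{thm:positive}.

\section{Negative Values}\label{sec:negative}

\subsection{}

This section proves Theorem \ref{thm:negative}.
For part (1), we fix $k\geq 2$ and find all terms in Proposition \ref{prop:periodic} that have depth at most $p+1$ and contain $\Lambda^k$.

If $n_\psi>h$, then a term $(\psi,i)$ of depth at most $p+1$ must have $i=0$.
To contain $\Lambda^k$, it must have $\psi=\Lambda^k$.
But then its depth is $kp>p+1$.
So only the characters with $n_\psi\leq h$ matter.

The table below lists the nontrivial ones, which can be read off from the character values on reflections \cite{gp}.
Each has $n_\psi=h$.
In type $H$, we write $\V'$ for the Galois conjugate of $\V$.
In type $F_4$, we write $\rho,\rho'$ for the characters of degree two that are trivial on the long, \emph{resp.}\ short, reflections.
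We compute the last two columns in what follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l|l|c|c}
W&h&p&\text{exponents}&0<n_\psi\leq h&\langle\Sy^{p+1},\Lambda^2\rangle&\Deg_\V(\zeta^p)\\
\hline
D_4&6&3&1,3,3,5&\V&2&-4\\
F_4&12&4&1,5,7,11&\V,\rho,\rho'&0&-2\\
H_3&10&5&1,5,9&\V,\V'&1&-3\\
H_4&30&10&1,11,19,29&\V,\V'&0&-2
\end{array}
\]

\subsection{The Terms of Least Depth}\label{subsec:depth}

First, take $\psi=1$.
By Solomon's theorem, $\Lambda^k$ first occurs in $\Sy^i$ at $i=e_1+\cdots+e_k$.
In each row, $e_2\geq p$.
So for $i\leq p+1$, the only possible occurrence has $k=2$ and $i=p+1$.
Its multiplicity is the number of exponents equal to $p$, which gives the sixth column.

For the other $\psi$, the depth is $p+i$, so $i\leq 1$.
None of them equals $\Lambda^k$, so we must have $i=1$.
For $\psi=\V$, we have $\V\otimes\V=\Sy^2+\Lambda^2$.
By the previous paragraph, this contains $\Lambda^2$ exactly once, and no higher exterior power.

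The remaining products $\psi\otimes\V$ do not contain $\Lambda^2$:
\begin{itemize}
\item 	In type $F_4$, the central element $-1$ acts by $-1$ in $\rho\otimes\V$ and $\rho'\otimes\V$, but trivially in $\Lambda^2$.
\item 	In type $H_3$, the constituents of $\V'\otimes\V$ have degrees $4$ and $5$, while $\Lambda^2$ has degree $3$.
\item 	In type $H_4$, the product $\V'\otimes\V$ is irreducible of degree $16$.
\end{itemize}
Altogether, as $q\to\infty$,
\begin{align}\label{eq:leading}
\mu^{(2)}(T_{\vec{c}}^p)=\left(\langle\Sy^{p+1},\Lambda^2\rangle+\Deg_\V(\zeta^p)+o(1)\right)q^{\,r(p-1)-p-1}.
\end{align}

\subsection{Proof of (1)}\label{subsec:generic}

It remains to justify the last column of the table.
By (F1) and (F2), $\Deg_\V$ is a linear combination of the fake degrees of the characters in the fifth column.

In type $D_4$, evaluation at $q=1$ forces $\Deg_\V=\Feg_\V=q+2q^3+q^5$.
Its value at $\zeta^3=-1$ is $-4$.

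In type $H$, the same evaluation shows that $\Deg_\V$ is a combination of $\Feg_\V$ and $\Feg_{\V'}$ whose coefficients sum to $1$.
The trace of $c^p$ on $\V$ is $\sum_i\zeta^{pe_i}$, which is $-3$ in type $H_3$ and $-2$ in type $H_4$.
Being rational, it is also the trace on $\V'$.
So it is the value at $\zeta^p$ of both fake degrees, and hence of $\Deg_\V$.

In type $F_4$, we have $\Deg_\V=\tfrac{1}{2}q(q^3+1)^2(q^4+1)$ \cite[Ch.\ 13]{carter}.
At the cube root of unity $\omega=\zeta^4$, its value is $2\omega(\omega+1)=-2$.

Thus the leading coefficient in \eqref{eq:leading} is $-2$ in all four cases.

\subsection{Proof of (2)}

Say that a word has \dfemph{property $(k)$} in a given Weyl group if, as $q\to\infty$, its trace $\mu^{(k)}$ is eventually negative, and $\mu^{(j)}=o(\mu^{(k)})$ for all $j>k$.
By \S\S\ref{subsec:depth}--\ref{subsec:generic}, the word $\vec{c}^{\,3}$ has property $(2)$ in type $D_4$.

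Suppose that $\vec{s}$ has property $(k)$ in $W_J$, and let $s\notin J$.
By \eqref{eq:moves-k}, the word $\vec{s}$ has property $(k+1)$ in $W_{J\cup\{s\}}$, while the word $(\vec{s},s)$ has property $(k)$ there.
Any group of type $D_r$ or $E_r$ is obtained from a standard parabolic subgroup of type $D_4$ by adjoining $r-4$ generators.
So we can reach every $k$ from $2$ to $r-2$.

\section{Kirkman Polynomials}\label{sec:kirkman}

\subsection{}

This section proves Theorem \ref{thm:obstruction}.
Suppose that a multiset $\A_{r-1}$ satisfies \eqref{eq:kirkman} for all $\vec{c}$ and $p$.
Let $\mathsf{B}=w_\circ\A_{r-1}$ and $\gamma=\sum_{v\in\mathsf{B}}\gamma_v$.
By Lemma \ref{lem:walk}, our hypothesis is
\begin{align}\label{eq:hypothesis}
\tau(T_{\vec{c}}^p\gamma)=(q-1)^r\Kirk_{W,p}^{(r-1)}(q).
\end{align}

\subsection{Large Exponents}

We begin by letting $p$ grow within a residue class.

\begin{lem}\label{lem:lengths}
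The multiset $\mathsf{B}$ has $r$ elements, whose lengths are $e_1,\ldots,e_r$.
Moreover, for all $p$ coprime to $h$,
\begin{align}\label{eq:block}
\sum_{\chi\,:\,n_\chi=h}\Deg_\chi(q)\tr(C_\chi^p\gamma)=-\Feg_{\V_p\otimes\V}(q).
\end{align}
\end{lem}

\begin{proof}
Expand the left-hand side of \eqref{eq:hypothesis} using \eqref{eq:tau} and \eqref{eq:c}.
On the right, expand the numerator of $\mathsf{L}_p$ into exterior powers, and use $\bigwedge^{r-i}\V_p=\varepsilon\otimes\bigwedge^i\V_p$ and $\Lambda^{r-1}=\varepsilon\otimes\V$.
After clearing denominators,
\[
\sum_\chi q^{p(r-n_\chi/h)}\Deg_\chi(q)\tr(C_\chi^p\gamma)=\sum_{i=0}^r(-1)^iq^{p(r-i)}\Feg_{\bigwedge^i\V_p\otimes\V}(q).
\]
Fix a real $q>1$ and a residue class of $p$ modulo $h$.
Then $C_\chi^p$ and $\V_p$ stay constant, while the functions $p\mapsto q^{p\lambda}$ for distinct $\lambda$ are linearly independent.
The coefficients of $q^{pr}$ give $\sum_{v\in\mathsf{B}}q^{\ell(v)}=\Feg_\V(q)=\sum_iq^{e_i}$.
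The coefficients of $q^{p(r-1)}$ give \eqref{eq:block}.
\end{proof}

\subsection{Noncrossing Subgroups}

Let $c$ be the product of a Coxeter word.
For $\pi$ below $c$ in the absolute order, let $W_\pi$ be the parabolic subgroup generated by the reflections below $\pi$.
We call a subgroup \dfemph{noncrossing} if it takes this form for at least one Coxeter word.
Standard parabolic subgroups take this form for every Coxeter word.
As conjugation preserves the absolute order, we obtain:
\begin{enumerate}
\item[($\ast$)] 	If $c$ and $y^{-1}cy$ are both products of Coxeter words, then $yW_Jy^{-1}$ is noncrossing for all $J\subseteq S$.
\end{enumerate}
Let $\Inv(x)$ be the set of positive roots $\alpha$ such that $x^{-1}\alpha$ is negative.
We call $x$ \dfemph{sparse} if there is no noncrossing subgroup of rank two whose positive roots all lie in $\Inv(x)$.

\begin{lem}\label{lem:sparse}
For all $v\in\mathsf{B}$, the element $v^{-1}$ is sparse.
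In particular, $W$ contains a sparse element of length $h-1$.
\end{lem}

\begin{proof}
Take $p=h+1$ in \eqref{eq:kirkman}, divide by $(q-1)^r$, and let $q\to 1$.
The left-hand side becomes the number of facets of the $W$-associahedron, which is $r+N$ \cite[\S{3.3}]{arr}.
The right-hand side counts walks with exactly $r$ pauses.

By \cite{gltw}, as recalled in \cite[Appendix A]{tw}, the $u$-distinguished walks along $\vec{c}^{\,h+1}$ with $r$ pauses are in bijection with the $\pi$ below $c$ such that $u$ has minimal length in $uW_\pi$.
For $u=w_\circ v$, this condition says that $\Inv(v^{-1})$ contains all positive roots of $W_\pi$.
It holds for $\pi=e$, and for exactly $\ell(v)$ reflections $\pi$.
By Lemma \ref{lem:lengths}, these choices already contribute $\sum_i(1+e_i)=r+N$.
So no $\pi$ of rank two contributes, for any $v\in\mathsf{B}$ or any Coxeter word.
\end{proof}

\subsection{Types $D$, $E$, $F$}\label{subsec:rigid}

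We call an element \dfemph{rigid} if it has only one reduced word.
That word is a walk in the Coxeter diagram, which never alternates between $s$ and $t$ for $m_{s,t}$ consecutive letters.
So rigid elements have length at most $r$ in types $D_r$ and $E_r$, and at most $5$ in type $F_4$.
These bounds are less than $h-1$.
Thus Lemma \ref{lem:sparse} contradicts:

\begin{lem}
In types $D_r$, $E_r$, and $F_4$, every sparse element is rigid.
\end{lem}

\begin{proof}
Suppose that $x$ is not rigid.
Let $x'$ be a non-rigid element of least length among those given by prefixes of reduced words for $x$.
By minimality, $x'$ has two distinct right descents $s,t$.
So $x'=yw_{s,t}$ with lengths adding, where $w_{s,t}$ is the longest element of $W_{\{s,t\}}$.
Therefore, $\Inv(x)$ contains all positive roots of $yW_{\{s,t\}}y^{-1}$.
Again by minimality, $y$, $ys$, and $yt$ are rigid.

We claim that the reduced word for $y$ has no repeated letter.
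In types $D$ and $E$, this holds because it is a non-backtracking walk in a tree.

In type $F_4$, number the diagram $s_1,s_2,s_3,s_4$ in order, and suppose that a letter repeats.
Then the walk contains $s_2s_3s_2$ or $s_3s_2s_3$.
After that factor, it can only stop, or move to the adjacent leaf and stop.
But its last letter is adjacent to both $s$ and $t$, since $ys$ and $yt$ are rigid.
So up to symmetry, it ends in $s_2s_3s_2$, and $\{s,t\}=\{s_1,s_3\}$.
Then $ys_3$ is not rigid, a contradiction.

By the claim, the word for $y$ extends to a Coxeter word, say with product $c=yy'$.
Then $y^{-1}cy=y'y$ is also the product of a Coxeter word.
By ($\ast$), $x$ is not sparse.
\end{proof}

\subsection{Type $H_3$}

Number the generators so that $m_{s_1,s_2}=5$ and $m_{s_2,s_3}=3$.
Let $\phi=(1+\sqrt{5})/2$.
In the basis of simple roots $\alpha_1,\alpha_2,\alpha_3$, the reflections $s_1,s_2,s_3$ send $(b_1,b_2,b_3)$ to
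\[
(\phi b_2-b_1,\,b_2,\,b_3),\qquad(b_1,\,\phi b_1+b_3-b_2,\,b_3),\qquad(b_1,\,b_2,\,b_2-b_3).
\]
Let $y$ run over $s_2$, $s_1s_3s_2$, $s_2s_1s_3s_2$, and $(s_1s_3s_2)^2$.
Each of these conjugates $c=s_2s_1s_3$ to $c^{\pm 1}$.
Moreover, $s_1cs_1=s_1s_2s_3$.
So by ($\ast$), the eight pairs $y\{\alpha_1,\alpha_3\}$ and $s_1y\{\alpha_1,\alpha_3\}$ are the positive root systems of noncrossing subgroups of rank two.
They are the pairs of horizontally adjacent entries in the array
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c@{\qquad}c@{\qquad}c}
(0,1,1)&(1,\phi,0)&(\phi^2,\phi^2,\phi)\\
(\phi,1,0)&(\phi,\phi,\phi)&(\phi,\phi^2,1)\\
(\phi,\phi^2,\phi)&(\phi,\phi,0)&(\phi,1,1)\\
(\phi^2,\phi^2,1)&(1,\phi,\phi)&(0,1,0).
\end{array}
\]

By Lemma \ref{lem:sparse}, there is a sparse element $x$ of length $9$.
Let $I=\Inv(xw_\circ)$, the set of the six positive roots outside $\Inv(x)$.
From each row of the array, $I$ must contain the middle entry or both outer entries.
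Also, $\Inv(x)$ contains at most one simple root, since an inversion set that contains two roots contains all roots in their positive span.
So $I$ contains two simple roots.
There are three cases:
\begin{itemize}
\item 	If $\alpha_1,\alpha_3\in I$, then the other four elements of $I$ must be the middle entries.
But $xw_\circ$ has a reduced word starting with $s_1s_3s_2$, so $I$ also contains $s_1s_3\alpha_2=(\phi,1,1)$.
\item 	If $\alpha_1,\alpha_2\in I$, then $I$ contains the five positive roots with $b_3=0$.
The second and fourth rows each require one more.
\item 	If $\alpha_2,\alpha_3\in I$, then $I$ contains the three positive roots with $b_1=0$.
Each of the four rows requires one more.
\end{itemize}
In every case, $|I|\geq 7$, a contradiction.

\subsection{Type $H_4$}

Here we use \eqref{eq:block}.
The characters with $n_\chi=h$ are $\V$ and $\V'$.
In both, every eigenvalue of $c$, and hence of $C_\chi$, is a primitive $30$th root of unity.
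The primitive $30$th roots of unity sum to $-1$.
Therefore $\sum_pC_\chi^p=-1$, where $p$ runs over the eight units modulo $30$.
We have $\V_p=\V$ for four of these units, and $\V_p=\V'$ for the others.
Summing \eqref{eq:block} over them gives
\begin{align}\label{eq:h4}
\sum_{v\in\mathsf{B}}\;\sum_{\chi\in\{\V,\V'\}}\Deg_\chi(q)\,\chi_q(\gamma_v)=4\Feg_{\V\otimes\V}(q)+4\Feg_{\V'\otimes\V}(q).
\end{align}
As $q\to 0$, the right-hand side tends to $4$.

For the left-hand side, we recall two facts about cells.
First, if $\Deg_\chi$ has valuation $a_\chi$, then $\chi_q$ has a matrix model in which $q^{a_\chi/2}\sigma_x$ is regular at $q^{1/2}=0$ for all $x$, and vanishes there unless $x$ lies in the two-sided cell of $\chi$ \cite[Ch.\ 1--2]{gj}.
Second, for $\chi\in\{\V,\V'\}$, we have $a_\chi=1$, and the cell consists of the rigid elements other than $e$ \cite{lusztig_83,alvis}.
So the term of \eqref{eq:h4} indexed by $v$ tends to $0$ unless $v$ is rigid.

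Rigid elements in type $H_4$ have length at most $7$, by the description in \S\ref{subsec:rigid}.
By Lemma \ref{lem:lengths}, the elements of $\mathsf{B}$ have lengths $1,11,19,29$.
So only one term survives, indexed by a simple reflection $s$.
For both characters, $\chi_q(\gamma_s)=3q+q^{-1}$.
Moreover, the Fourier matrix on $\{\V,\V'\}$ is symmetric with row sums $1$, as in \S\ref{subsec:generic}, so
\[
\Deg_\V+\Deg_{\V'}=\Feg_\V+\Feg_{\V'}=q+O(q^2).
\]
Hence the left-hand side of \eqref{eq:h4} tends to $1$.
This contradiction completes the proof of Theorem \ref{thm:obstruction}, and with it, the proof of Theorem \ref{thm:main}.

\section{Other Isotypic Components}\label{sec:isotypic}

\subsection{}

Finally, we prove Theorem \ref{thm:isotypic}.
Theorem \ref{thm:negative} rules out types $D$, $E$, and $F$.
It remains to treat types $A_n$, $B_n$, and $G_2$.

\subsection{Types $A_n$, $B_2$, $G_2$}

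By the theorem of Geck--Pfeiffer \cite[\S\S{3.2, 8.2}]{gp}, the element $q^{-\ell/2}T_{\vec{s}}$ is congruent modulo commutators to a $\Z_{\geq 0}[z]$-linear combination of elements $\sigma_w$, where $w$ runs over chosen minimal-length representatives of the conjugacy classes.
So it suffices to check \eqref{eq:z-positive} on reduced words for these representatives.

In type $A$, we can take each of them to be a Coxeter word for some $W_J$.
By \eqref{eq:induction} and the case $p=1$ of \eqref{eq:parking}, applied to each factor of $W_J$, the expression in \eqref{eq:z-positive} is then $z^{|J|}\langle\Ind_{W_J}^W1,\psi\rangle$.

In types $B_2$ and $G_2$, we also need the words $\vec{c}^{\,p}$ for $2\leq p\leq h/2$.
By Lemma \ref{lem:dihedral}, the expression is then $z^2$ times a $\Z_{\geq 0}$-linear combination of $1$ and the elements $q^j+q^{-j}$.
These elements lie in $\Z_{\geq 0}[z]$, because $L_j=q^{j/2}+(-1)^jq^{-j/2}$ satisfies $L_0=2$ and $L_1=z$ and $L_{j+1}=zL_j+L_{j-1}$.

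\subsection{Type $B_n$ for $n\geq 3$}

Let $\eta$ be the linear character by which $W$ acts on the monomial $x_1\cdots x_n$.
It first occurs in $\Sy^i$ at $i=n$, with multiplicity one.
It has $n_\eta=2n$, and by \cite[Ch.\ 13]{carter},
\[
\Deg_\eta(q)=\frac{q(q^{n-1}+1)(q^n+1)}{2(q+1)}.
\]
If $\chi$ is indexed by the bipartition $(\lambda,\nu)$, then
\[
n_\chi=n^2-2\kappa(\lambda)-2\kappa(\nu)-|\lambda|+|\nu|,
\]
where $\kappa$ denotes the sum of the contents of a partition.
If $|\nu|=j\geq 1$, then this is at least $2j(n-j+1)\geq 2n$.
If $\nu$ is empty and $\lambda\neq(n)$, then it is again at least $2n$.

Now take $p=n=h/2$ in Proposition \ref{prop:periodic}.
By the bounds above, the only terms of depth at most $n$ that contain $\eta$ are $(1,n)$ and $(\eta,0)$.
Both have depth $n$.
So the leading coefficient of $\langle\Tr_W(T_{\vec{c}}^n),\eta\rangle$ is
\[
1+\Deg_\eta(-1)=\begin{cases}1-n&\text{for $n$ odd},\\2-n&\text{for $n$ even}.\end{cases}
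\]
This is negative for $n\geq 3$, so \eqref{eq:z-positive} fails.
The proof of Theorem \ref{thm:isotypic} is complete.

\subsection{What Survives?}

Our negative values all come from braids whose images in $W$ are not Coxeter elements, and from $a$-degrees $k\geq 2$.

\begin{quest}
For a general Weyl group, does \eqref{eq:z-positive} hold for $\psi=\V$ and all $\vec{s}$?
Does it hold for all exterior powers when the product of $\vec{s}$ is conjugate to a Coxeter element?
\end{quest}

\end{document}
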